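# Rainbow stackings of proper edge-colourings: a classification for large n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Defant and Kravitz asked whether, for odd $n$, any two proper edge-colourings of $K_n$ can be superimposed so that no edge lies on an edge of the same colour. We prove that this holds for all sufficiently large odd $n$. More generally, for large $n$ of either parity, the only pair that cannot be superimposed in this way is their example on $2^k-2$ vertices. The proof combines a transversal theorem for general conflict graphs, a stability theorem, and a Hall–Paige theorem for $\mathbb F_2^k$ that tolerates perturbations of positive density.

## 1. Introduction

Let $\chi$ and $\psi$ be edge-colourings of the complete graphs on two $n$-element sets $A$ and $B$. A *rainbow stacking* is a bijection $\sigma:A\to B$ such that
$$\chi(aa')\ne\psi(\sigma(a)\sigma(a'))\qquad\text{for all distinct }a,a'\in A.$$
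Alon, Defant and Kravitz [1] introduced this notion and located the threshold for random colourings. Liu, Ma, Xiang and Yan [7] sharpened that threshold.

For deterministic colourings, [1] proposed the case where both colourings are proper, and found an obstruction. Call $(\chi,\psi)$ *exceptional* if, after relabelling $A$ and $B$ and renaming the colours (in the same way for both colourings),
$$A=B=\mathbb F_2^k\setminus\{0,e\},\qquad \chi(xy)=\psi(xy)=x+y$$
for some $k\ge2$ and $e\neq0$. An exceptional pair has no rainbow stacking. Indeed, the $2^k-2$ elements $x+\sigma(x)$ would be distinct and have sum $0$, so the two remaining elements of $\mathbb F_2^k$ would be equal.

Motivated by Ryser's conjecture on Latin squares, Alon, Defant and Kravitz asked the following, remarking that an affirmative answer seemed difficult.

**Question** [1, Question 3.3]. When $n$ is odd, does every pair of proper edge-colourings of $K_n$ admit a rainbow stacking?

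To my knowledge, the previously known cases are these.

* The answer is yes for $n=3$ and $n=5$ [1].
* If both colourings have the form $xy\mapsto x+y$ on large subsets of $\mathbb F_2^k$, then only exceptional pairs fail. This follows from the work of Müyesser and Pokrovskiy [9] on the Hall–Paige and Snevily conjectures.
* A stacking exists if every vertex of $A$ shares at most $\mu n$ colours with every vertex of $B$, where $\mu>0$ is a small constant and $n$ is large. This follows from the method of Erdős and Spencer [4], in the form given by Coulson and Perarnau [3].

We answer the question for all large $n$, and settle the even case as well. There is no restriction on the number of colours.

**Theorem 1.** *There is $n_0$ such that, for $n\ge n_0$, two proper edge-colourings of $K_n$ admit a rainbow stacking if and only if they do not form an exceptional pair. In particular, a stacking always exists if $n+2$ is not a power of $2$.*

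The proof rests on two further theorems.

Call the elements of $A\times B$ *cells*, and call its rows and columns *lines*. A *matching* is a set of cells with at most one in each line. A *conflict graph* is a graph on the cells in which adjacent cells share no line and each cell has at most one neighbour in each line. For a line $\ell$, let $\operatorname{tri}(\ell)$ count the ordered triples $(x,y,z)$ of pairwise adjacent cells with $x\in\ell$. Clearly $\operatorname{tri}(\ell)\le n^3$.

Two proper colourings define a conflict graph $G(\chi,\psi)$, in which $(a,b)$ and $(a',b')$ are adjacent if $a\ne a'$, $b\neq b'$ and $\chi(aa')=\psi(bb')$. Rainbow stackings are exactly its independent perfect matchings.

**Theorem 2.** *Let $0<\varepsilon\le1$ and let $n$ be sufficiently large. Every conflict graph with $\operatorname{tri}(\ell)\le(1-\varepsilon)n^3$ for all lines $\ell$ has an independent perfect matching.*

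Conflict graphs that are disjoint unions of cliques are Latin arrays. In that case Theorem 2 follows from work of Montgomery, Pokrovskiy and Sudakov [8].

In the addition table of $V=\mathbb F_2^k$, the cell $(x,y)$ has row $x$, column $y$ and *symbol* $x+y$. We write $\sum X$ for the sum of the elements of $X$.

**Theorem 3.** *For every $0<\gamma<1$ there is $\varepsilon>0$ such that the following holds for $V=\mathbb F_2^k$ with $q=2^k$ sufficiently large. Suppose that:*

* *$X,Y,Z\subseteq V$ have the same size, at least $(1-\varepsilon)q$, and $\sum X+\sum Y+\sum Z=0$;*
* *$F\subseteq V^2$ has size at most $\varepsilon q^2$, and each row in $X$, column in $Y$ and symbol in $Z$ is used by at most $(1-\gamma)q$ cells of $F$;*
* *$E$ is a graph on $V^2$ of maximum degree at most $\varepsilon q$.*

*Then some $E$-independent set of $|X|$ cells, disjoint from $F$, uses each row in $X$, column in $Y$ and symbol in $Z$ exactly once.*

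Sections 2 and 3 prove Theorem 2. Section 4 shows that if Theorem 2 does not apply to $G(\chi,\psi)$, then both colourings are close to the sum colouring of $\mathbb F_2^k$. Section 5 proves Theorem 3, and Section 6 finishes the proof of Theorem 1.

We use the inequalities of Hoeffding and McDiarmid, and the following standard form of the Lovász local lemma. Suppose finitely many events are determined by independent variables. If, for each event, the events sharing a variable with it (including itself) have total probability at most $1/4$, then with positive probability no event occurs.

## 2. An almost perfect matching with room to spare

Fix a conflict graph. Each neighbourhood $N(x)$ is a matching, and the neighbourhoods of the cells of one line are pairwise disjoint. A cell is *$M$-free* if it has no neighbour in $M$.

**Lemma 4.** *Let $0<\varepsilon\le1$, $\delta>0$ and $\eta=\varepsilon^3/20000$. Let $n$ be large, and suppose $\operatorname{tri}(\ell)\le(1-\varepsilon)n^3$ for every line $\ell$. Then there is an independent matching $M$ with $|M|\ge(1-\delta)n$ such that every line contains at least $\eta n$ cells that are $M$-free.*

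The important point is that $\eta$ does not depend on $\delta$.

*Proof.* We use a Rödl nibble with the usual equalising coin flips. Fix a small $\tau=\tau(\varepsilon,\delta)>0$ and an integer $J$ with $e^{-J\tau}\le\tau$. There are $J$ rounds. Round $j$ starts with sets $A_j\subseteq A$, $B_j\subseteq B$ and $S_j\subseteq A_j\times B_j$, where $S_0=A\times B$. Write $t=e^{-j\tau}$ and $d_j(x)=|N(x)\cap S_j|$.

In round $j$, draw $m=\lfloor\tau tn\rfloor$ independent uniform cells of $S_j$. Give each $x\in S_j$ an independent coin with success probability
$$\min\{1,\exp(-\tau+\tau d_j(x)/(t^2n))\}.$$
Obtain $A_{j+1}$ and $B_{j+1}$ by deleting the lines that contain a draw. Let $S_{j+1}$ consist of the cells of $S_j\cap(A_{j+1}\times B_{j+1})$ that have no drawn neighbour and whose coin succeeds. Discard a draw if it shares a line with, or is adjacent to, another draw of the same round. The retained draws from all rounds form an independent matching $M$.

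A cell is *hit* once one of its neighbours has been drawn. For any line $\ell$ of $A\times B$, a cell is *$\ell$-harmless* if it has no unhit neighbour in $\ell$. Let $Q_j(\ell)$ count the $\ell$-harmless cells of $S_j$ at the start of round $j$. We maintain the following, with uniform error terms.

1. $|A_j|,|B_j|=tn+o(n)$, and each remaining line contains $t^2n+o(n)$ cells of $S_j$.
2. $d_j(x)\le t^2n+o(n)$ for all $x\in S_j$.
3. If $j\tau\le\varepsilon/30$, then $Q_j(\ell)\ge j\tau\varepsilon n^2/5$ for every $\ell$.

These hold for $j=0$. Assume they hold for $j$.

*Concentration.* Each of the counts in 1 and 2, and the number of $\ell$-harmless draws, changes by $O(1)$ when one draw or coin is changed, and depends on at most $n$ coins. (When counting the surviving cells of a line, we ignore the possible deletion of that line.) The count $Q_{j+1}(\ell)$ changes by $O(n)$ per draw and by at most $1$ per coin. By McDiarmid's inequality, with probability $1-o(1)$ all counts of the first kind are within $o(n)$ of their means, and all $Q_{j+1}(\ell)$ are within $o(n^2)$ of theirs.

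The expected number of discarded draws is at most $(3\tau+o(1))m$. By Markov's inequality, we can fix an outcome in which these concentration estimates hold and at most $4\tau m$ draws are discarded.

*Properties 1 and 2.* We have $|S_j|=(t^3+o(1))n^2$. So, for bounded $\lambda$, a set of $\lambda t^2n$ cells of $S_j$ receives no draw with probability $e^{-\lambda\tau}+o(1)$. Up to $o(1)$, it follows that:

* a line survives with probability $e^{-\tau}$;
* both lines of a cell survive with probability $e^{-2\tau}$;
* a cell survives with probability $e^{-3\tau}$, or $e^{-2\tau}$ if we ignore one of its lines.

The first and third statements give property 1 for $j+1$. The second gives property 2.

*Property 3.* Suppose $(j+1)\tau\le\varepsilon/30$. Fix $\ell$ and write $Q_j=Q_j(\ell)$. Harmless cells stay harmless, so $Q_{j+1}\ge(1-3\tau)Q_j-o(n^2)$. This suffices if $Q_j>\varepsilon n^2/8$.

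Otherwise, since $|S_j|\ge(1-\varepsilon/8)n^2$, at least $(1-\varepsilon/4)n^2$ cells of $S_j$ are not harmless. They are partitioned by the sets $N(x)\cap S_j$ with $x\in\ell$ unhit. By Cauchy–Schwarz, the number of ordered pairs $(z,y)$ of distinct non-adjacent cells in a common part is at least
$$(1-\varepsilon/4)^2n^3-(1-\varepsilon)n^3-n^2\ge\varepsilon n^3/2.$$
Suppose $z$ is the first member of $g$ such pairs. The corresponding $g$ cells $y$ lie outside the row, column and neighbourhood of $z$. Drawing any of them makes $z$ harmless. So $z$ survives and becomes harmless with probability at least
$$e^{-3\tau}(1-e^{-\tau g/n})-o(1)\ge \frac{\tau g}{2n}-o(1).$$
Summing over $z$ gives
$$Q_{j+1}\ge(1-3\tau)Q_j+\tau\varepsilon n^2/4-o(n^2)\ge(j+1)\tau\varepsilon n^2/5.$$

*Conclusion.* The total number of draws is between $(1-\tau)n-J$ and $(1+\tau)n$. Hence $|M|\ge(1-6\tau)n\ge(1-\delta)n$.

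Each draw hits at most one cell of $\ell$, and an $\ell$-harmless draw hits no new one. By property 3, round $j\le\varepsilon/(30\tau)$ has at least $j\tau^2\varepsilon n/10-o(n)$ harmless draws. So the number of cells of $\ell$ that are never hit is at least
$$\Bigl(\frac{\varepsilon}{10}\sum_{j\le\varepsilon/(30\tau)}j\tau^2-\tau\Bigr)n-o(n).$$
The bracket tends to $\varepsilon^3/18000$ as $\tau\to0$. Unhit cells are $M$-free, so the lemma follows. ∎

## 3. Bounded augmentations

**Lemma 5.** *For every $\eta>0$ there is $K$ such that the following holds for large $n$. Let $M$ be an independent matching in a conflict graph, with $|M|<n$, such that every line contains at least $\eta n$ cells that are $M$-free. Then there is an independent matching $M'$ with $|M'|>|M|$ and $|M'\setminus M|\le K$.*

Iterated switchings are a classical tool for Latin squares; see [6] and its references. Here we must also keep the new cells from conflicting with one another, which we do by sampling.

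*Proof.* Identify $A$ and $B$ with $[n]$ so that $M=\{(i,i):i\in I\}$. The *blockers* of a cell $x$ are the indices $i\in I$ with $(i,i)$ adjacent to $x$. A *switching* is an independent matching $R$ whose row set and column set are the same set $\operatorname{supp}R$, and all of whose blockers lie in $\operatorname{supp}R$. For a switching $R$, the set
$$R\cup\{(i,i):i\in I\setminus\operatorname{supp}R\}$$
is an independent matching of size $|I\cup\operatorname{supp}R|$. So we need a bounded switching whose support contains an index outside $I$.

A set of cells *avoids* $W\subseteq[n]$ if none of its cells has a coordinate in $W$ or a neighbour in $W\times W$. Call $i\in[n]$ *$K$-flexible* if, for every $W\subseteq[n]\setminus\{i\}$ with $|W|\le(\log n)/K$, some switching $R$ avoids $W$ and satisfies $i\in\operatorname{supp}R$ and $|R|\le K$. Put $L=\lceil10/\eta\rceil$.

**Claim.** *For each $K\ge1$ there is $K'=K'(K,\eta)$ with the following property for large $n$. Let $d\ge\eta$, and let $D$ be a set of cells with at least $dn$ in each line. Suppose each cell of $D$ has at most $L$ blockers, all $K$-flexible. Then either every index is $K'$-flexible, or at least $1.9dn$ indices are.*

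*Proof of the claim.* Let $\zeta=\eta/100$, let $s=s(\eta)$ be large, and put $K'=3s+3sLK$. Take three cyclically ordered layers of $s$ *positions* each, and call one position the root. Give each position $u$ an independent uniform label $v_u\in[n]$. Form a digraph $H$ with an arc $u\to w$ whenever $w$ lies in the layer after that of $u$ and $(v_u,v_w)\in D$.

By Hoeffding's inequality we can choose $s$ so that, given any label of the root, all in-degrees and out-degrees are at least $(d-\zeta)s$ with probability at least $1-\zeta$. Let $p(i)$ be the probability that the root lies on a directed cycle, given that its label is $i$.

*First, if $p(i)\ge\zeta$ then $i$ is $K'$-flexible.* Fix an admissible $W$, and condition on the root having label $i$. With probability $1-o(1)$, the labels are distinct, and the $3s^2$ cells $(v_u,v_w)$ with $w$ in the layer after $u$ are pairwise non-adjacent and avoid $W$. To check non-adjacency, note that for two distinct such pairs $(u,w)$ and $(u',w')$, some non-root position belongs to exactly one of them. Given all other labels, one cell is fixed and the other is uniform on a line. They are therefore adjacent with probability at most $1/n$. The same bound applies to adjacency with a fixed cell of $W\times W$.

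A cycle through the root thus yields an independent matching $R_0\subseteq D$ of size at most $3s$. It avoids $W$, and its row and column sets are equal and contain $i$. It has at most $3sL$ blockers, none of them in $W$.

Start with $R=R_0$ and go through these blockers. If a blocker $j$ is not yet in $\operatorname{supp}R$, add to $R$ a switching of size at most $K$ that avoids $W\cup\operatorname{supp}R$ and has $j$ in its support. Such a switching exists because $(\log n)/K'+K'\le(\log n)/K$. The final set $R$ is a switching of size at most $K'$ that avoids $W$.

*Second, suppose $p(i)<\zeta$ for some $i$.* Given that the root has label $i$, with probability at least $1-2\zeta$ the degree bounds hold and the root is on no cycle. In that event, take a sink strong component reachable from the root and a source strong component from which the root is reachable. Each has at least $(d-\zeta)s$ positions in every layer. They are distinct and omit the root, since the root is on no cycle. So the digraph obtained by deleting the root has at least $6(d-\zeta)s$ positions on cycles.

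This last digraph does not depend on the label of the root. By symmetry, the unconditional expected number of positions on cycles of $H$ is $(3s/n)\sum_jp(j)$. Hence
$$\frac1n\sum_jp(j)\ge2(1-2\zeta)(d-\zeta).$$
So at least $(2d-7\zeta)n\ge1.9dn$ indices $j$ have $p(j)\ge\zeta$. This proves the claim.

Apply the claim first with $d=\eta$, $K=1$ and $D$ the set of $M$-free cells. Suppose an application gives at least $1.9dn$ flexible indices. In any line, each index blocks at most one cell. So at most $n-1.9dn$ cells of the line have a non-flexible blocker, and at most $n/L$ have more than $L$ blockers. We can therefore apply the claim again with $1.8d$ in place of $d$.

Since $d$ cannot exceed $1$, after $O_\eta(1)$ applications every index is $K$-flexible for some $K=K(\eta)$. Now take $i\notin I$ and $W=\emptyset$. ∎

*Proof of Theorem 2.* Let $\eta=\varepsilon^3/20000$, and let $K$ be given by Lemma 5 for $\eta/2$. Take $M$ from Lemma 4 with $\delta=\eta/(2K)$, and apply Lemma 5 repeatedly. Each application destroys at most $K$ free cells in each line, and at most $\delta n$ applications are needed. So every line keeps at least $\eta n/2$ free cells until the matching is perfect. ∎

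## 4. Many triangles force an elementary abelian 2-group

Call $(\chi,\psi)$ *$\rho$-structured* if there are a group $V=\mathbb F_2^k$ of order $q$ with $n\le(1+\rho)q$, nonempty sets $A_0\subseteq A$ and $B_0\subseteq B$ identified with subsets of $V$, and a common renaming of the colours, such that:

* each $a\in A_0$ has $\chi(aa')=a+a'$ for at least $(1-\rho)q$ vertices $a'\in A_0$;
* each $b\in B_0$ has $\psi(bb')=b+b'$ for at least $(1-\rho)q$ vertices $b'\in B_0$.

Some colours may have names outside $V$.

**Proposition 6.** *Let $0<\delta\le1/100$ and $\varepsilon=\delta^3/2$. If $\chi,\psi$ are proper and some line of $G(\chi,\psi)$ has $\operatorname{tri}(\ell)>(1-\varepsilon)n^3$, then $(\chi,\psi)$ is $13\delta$-structured.*

*Proof.* By symmetry, assume that $\ell$ is the row of $a_0\in A$. For $a\ne a_0$, let $\pi_a$ be the permutation of $B$ that swaps the ends of each edge of colour $\chi(a_0a)$ and fixes all other vertices. Let $d$ be the normalised Hamming distance on permutations of $B$. It is invariant under inversion and under multiplication on either side. If the colour $\chi(aa')$ appears at $a_0$, define $a*a'$ to be the vertex joined to $a_0$ in that colour. By properness, $a'\mapsto a*a'$ is injective.

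**An approximate group.** Call $(a,a',b)$ *good* if $(a_0,b)$, $(a,\pi_ab)$ and $(a',\pi_{a'}b)$ form a triangle. More than $(1-\varepsilon)n^3$ triples are good, and they satisfy
$$\psi(\pi_ab,\pi_{a'}b)=\chi(aa').\tag{1}$$
The good triples give at least $(1-\varepsilon)n^2$ distinct ordered pairs $(b,\pi_ab)$, each an edge whose colour appears at $a_0$. A good triple is determined by $b$ and the pair $(\pi_ab,\pi_{a'}b)$. So, by (1), at most $\varepsilon n^3$ good triples have $a*a'$ undefined.

Call $(a,a')$ *good* if $a*a'$ is defined and $(a,a',b)$ is good for at least $(1-\delta)n$ vertices $b$. At most $2\varepsilon n^2/\delta=\delta^2n^2$ pairs are not good. Let $S$ be the set of $a$ such that $(a,a')$ is good for at least $(1-\delta)n$ vertices $a'$. Then $|S|\ge(1-\delta)n$. By (1), a good pair satisfies $d(\pi_{a*a'}\pi_a,\pi_{a'})\le\delta$, and hence
$$d(\pi_a\pi_{a'},\pi_{a*a'})\le\delta.\tag{2}$$
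For $a\in S$, the permutation $\pi_a$ has at most $\delta n$ fixed points. For $a\neq a'$, the permutations $\pi_a$ and $\pi_{a'}$ agree only at common fixed points. So
$$d(\pi_a,\pi_{a'})\ge1-\delta\qquad\text{for distinct }a,a'\in S.\tag{3}$$

For each $a\in S$, at least $(1-3\delta)n$ vertices $a'\in S$ have $(a,a')$ good and $a*a'\in S$. Let $P$ be the set of products of at most six permutations $\pi_a$ with $a\in S$. If $g\in P$ is a product of $r$ of them, then iterating (2) gives an injective partial map $\varphi_g:S\to S$, undefined on at most $3r\delta n$ elements, such that
$$d(g\pi_s,\pi_{\varphi_g(s)})\le r\delta.\tag{4}$$

**An exact group.** For $g,h\in P$, choose $s$ in the domains of both $\varphi_g$ and $\varphi_h$. By (3) and (4), either $d(g,h)\le12\delta$ or $d(g,h)\ge1-13\delta$. Write $g\approx h$ in the first case. Because of this gap, $\approx$ is an equivalence relation, and it respects multiplication whenever the products lie in $P$.

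By (4), $g\approx\pi_{\varphi_g(s)}\pi_s$, so every class contains a product of two generators. Multiplying such representatives makes $V=P/{\approx}$ a group. Associativity holds because products of six generators lie in $P$. Let $q=|V|$.

By (3), the map $a\mapsto[\pi_a]$ identifies $S$ with a subset of $V$. By (4) with $r=2$, each element of $V$ is a product of two elements of $S$ in at least $(1-7\delta)n$ ways. Therefore
$$(1-\delta)n\le|S|\le q\le n/(1-7\delta),$$
and in particular $|S|>3q/4$.

Each element of $S$ is its own inverse. For $s\in S$, more than half of the elements $t\in V$ satisfy $t,st\in S$, and each such $t$ commutes with $s$. So $s$ is central. Since $S$ generates $V$, we get $V\cong\mathbb F_2^k$.

**The colourings.** Put $A_0=S$. Rename the colour $\chi(a_0s)$ as $s$ for each $s\in S$, and give all other colours names outside $V$. By (2), each $a\in S$ has $\chi(aa')=a+a'$ for at least $(1-3\delta)n$ vertices $a'\in S$.

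Choose $b_0$ lying in at least $(1-\varepsilon)n^2$ good triples. Let $S'$ consist of the $a\in S$ for which $(a,a',b_0)$ is good for at least $(1-\delta)n$ vertices $a'$. Then $|A\setminus S'|\le2\delta n$. The vertices $\pi_ab_0$ with $a\in S'$ are distinct. Let $B_0$ be the set of these vertices, and identify $\pi_ab_0$ with $a\in V$.

By (1), each $b\in B_0$ has $\psi(bb')=b+b'$ for at least $(1-6\delta)n\ge(1-13\delta)q$ vertices $b'\in B_0$. Finally, $n\le q/(1-\delta)\le(1+13\delta)q$. ∎

## 5. Proof of Theorem 3

We take a random algebraic transversal and repair it by local trades. The idea of such a template comes from Keevash's construction of designs [5].

Identify $V$ with the field $\mathbb F_q$. In this section, *lines* are rows, columns and symbol classes. Constants in $O(\cdot)$ depend only on $\gamma$, and $\varepsilon$ is small in terms of $\gamma$.

### Step 1: templates and trades

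For $\alpha,\beta\in V$, put $t_i=(i,\alpha i+\beta)$ and $T=\{t_i:i\in V\}$. Suppose $\alpha\notin\{0,1\}$. Then $T$ meets every line exactly once.

For a cell $c=(x,y)$, let
$$d=\frac{y+\alpha x+\beta}{\alpha(1+\alpha)},\qquad U=\{0,\ d,\ \alpha d,\ (1+\alpha)d\}.$$
The four *indices* of $c$ are $x$, $x+(1+\alpha)d$, $x+\alpha d$ and $x+d$. Explicitly, they are
$$i_1=x,\qquad i_2=\frac{y+\beta}{\alpha},\qquad i_3=\frac{x+y+\beta}{1+\alpha},\qquad i_4=i_1+i_2+i_3.\tag{5}$$
They are distinct exactly when $c\notin T$. In that case, the *trade* of $c$ is $\{(x+u,y+\alpha u):u\in U\}$. Since $U$ is an additive group containing $(1+\alpha)d$ and $\alpha d$,
$$y+\alpha U=\alpha(x+U)+\beta,\qquad x+y+(1+\alpha)U=(1+\alpha)(x+U)+\beta.$$
So the trade uses exactly the same lines as $t_{i_1},\dots,t_{i_4}$.

The three *companions* of $c$ are the cells $c+\lambda d\cdot(1,\alpha)$ with $\lambda\in\{1,\alpha,1+\alpha\}$. They are the other cells of the trade. They have the same value of $d$ as $c$, so each companion map is an involution of $V^2$.

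Two distinct cells lie in a common trade for at most three pairs $(\alpha,\beta)$. Indeed, their difference determines $\alpha$ and leaves at most three choices for $d$, and then $\beta$ is determined.

### Step 2: choosing the template

We claim that there are $\alpha\notin\{0,1\}$, $\beta\in V$ and $T'\subseteq T$ with the following properties.

* **(T1)** $|T\setminus T'|=O(\varepsilon q)$. The set $T'$ is $E$-independent, is disjoint from $F$, and uses only rows in $X$, columns in $Y$ and symbols in $Z$.
* **(T2)** Every line contains at most $\gamma q/2$ cells with an $E$-neighbour in $T'$.
* **(T3)** At most $\varepsilon q^2$ trades contain an edge of $E$.

Choose $\alpha,\beta\in V$ independently and uniformly. The values $\alpha i+\beta$ are then uniform and pairwise independent. Delete from $T$ every cell that lies in $F$, has an $E$-neighbour in $T$, or uses a line outside $X,Y,Z$. The expected number of deletions is at most $5\varepsilon q$.

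For (T2), fix a line $\ell$ and give each cell $c$ the weight $w(c)=|N_E(c)\cap\ell|/q$. The total weight of all cells is at most $\varepsilon q$. Put $\lambda=\gamma/2$. Let $D$ be the least number of cells whose deletion from $T$ leaves total weight at most $\lambda$. For $\theta>0$, set
$$S_\theta=\sum_{c\in T}\min(w(c),\theta).$$
Then $\mathbb ES_\theta\le\varepsilon\le\lambda/2$. By pairwise independence,
$$\int_0^\infty\operatorname{Var}(S_\theta)\,\frac{d\theta}{\theta^2}\le\frac1q\sum_{c\in V^2}\int_0^\infty\min(w(c),\theta)^2\,\frac{d\theta}{\theta^2}=\frac2q\sum_{c\in V^2}w(c)\le2\varepsilon.$$

Suppose $D\ge1$, and let $w_1\ge w_2\ge\cdots$ be the weights in $T$. Let $\theta\ge\lambda/D$. If $\theta\ge w_D$, then $S_\theta\ge\sum_{i\ge D}w_i>\lambda$. Otherwise $S_\theta\ge D\theta\ge\lambda$. Therefore
$$\int_0^\infty(S_\theta-\mathbb ES_\theta)^2\,\frac{d\theta}{\theta^2}\ge\frac{\lambda^2}{4}\cdot\frac D\lambda.$$
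Taking expectations gives $\mathbb ED\le8\varepsilon/\lambda$.

Make these deletions for all $3q$ lines. By Markov's inequality, (T1) and (T2) hold with probability at least $1/2$. The probability that $\alpha\in\{0,1\}$ is $2/q$. The graph $E$ has at most $\varepsilon q^3/2$ edges, so by the last observation of Step 1, the probability that $\alpha\notin\{0,1\}$ and (T3) fails is at most $2/q$. This proves the claim.

Fix such $\alpha,\beta,T'$, and let $F'=F\cup N_E(T')$. Then $|F'|\le2\varepsilon q^2$, and each line in $X$, $Y$ or $Z$ has at least $\gamma q/2$ cells outside $F'$.

Call the lines in $X,Y,Z$ that $T'$ does not use *holes*. List them as rows $x_1,\dots,x_h$, columns $y_1,\dots,y_h$ and symbols $z_1,\dots,z_h$. We have $h=O(\varepsilon q)$, and we may assume $h\ge1$. The zero-sum hypothesis gives
$$\sum_{r=1}^h(x_r+y_r+z_r)=0.\tag{6}$$

### Step 3: an absorber on a triangulated torus

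Triangulate $\Lambda=\mathbb Z_{10h}\times\mathbb Z_{10}$ by the *up* triangles $\{v,v+e_1,v+e_2\}$ and the *down* triangles $\{v+e_1,v+e_2,v+e_1+e_2\}$. Call the edges in directions $e_1$, $e_2$ and $e_1-e_2$ *row*, *column* and *symbol* edges respectively. Each triangle has one edge of each type. Each edge lies in one up triangle and one down triangle.

The down triangles with $v=(10r,0)$, for $1\le r\le h$, are *special*. All other triangles are *ordinary*. Vertices of special triangles are *frozen*, and all other vertices are *free*.

We assign a value $p_e\in V$ to each edge so that the row, column and symbol edges of the $r$th special triangle get $x_r,y_r,z_r$, and every ordinary triangle has sum $0$. This is possible for the following reason. The graph of ordinary triangles, joined when they share an edge, is connected, since the twelve triangles around each special triangle form a cycle. Take a spanning tree of this graph, give the value $0$ to all unassigned edges outside it, and solve the equations from the leaves inwards. The last equation follows from (6), since the sum over all ordinary triangles counts each special edge once and every other edge twice.

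Given values $\xi_v\in V$ at the free vertices, put $\xi_v=0$ at the frozen vertices, and give the edge $uv$ the value $p_{uv}+\xi_u+\xi_v$. The special edges keep their values, and ordinary triangles still have sum $0$. So each ordinary triangle $\Delta$ defines a cell $c(\Delta)$, whose row, column and symbol are the values of its three edges.

The *new cells* are the cells $c(\Delta)$ for up triangles $\Delta$, together with the three companions of $c(\Delta)$ for each ordinary down triangle $\Delta$. It suffices to choose $\xi$ so that the following hold.

* **(A)** The indices of the cells $c(\Delta)$, four for each ordinary down triangle, are all distinct, and $t_i\in T'$ for each such index $i$.
* **(B)** No new cell lies in $F'$, and no two new cells are adjacent in $E$.

Indeed, by (A) we can make all the corresponding trades in $T'$ simultaneously. The result uses the same lines as $T'$, once each, and contains $c(\Delta)$ for every ordinary down triangle. Now replace these cells by the cells of the up triangles. The up triangles contain every edge of the torus once, and the ordinary down triangles contain every non-special edge once. So this replacement adds exactly the holes to the lines used. The final set consists of the new cells and part of $T'$. By (B) and (T1), it is $E$-independent and disjoint from $F$.

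We need three facts about the construction. Note that different special triangles are at distance at least $9$. In particular, no two frozen vertices are at distance exactly $2$.

**(F1)** Call the $3h$ up triangles that share an edge with a special triangle *hole triangles*. Each has exactly one free vertex, its *apex*, and these apexes are distinct. As the value at the apex varies, $c(\Delta)$ runs bijectively over the corresponding hole. Every other ordinary triangle has at least two free vertices, and its cell is an affine function of their values that maps onto $V^2$.

**(F2)** Distinct ordinary triangles have distinct sets of free vertices. For sets of size one this is (F1), and for size three it is trivial. Two triangles with the same two free vertices would have frozen third vertices at distance $2$.

**(F3)** The difference of any two of the indices listed in (A) is a nonconstant affine function of $\xi$ over $\mathbb F_q$.

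To prove (F3), use (5). The indices $i_1,i_2,i_3$ have linear parts $\kappa(\xi_u+\xi_v)$, where $uv$ is the row, column or symbol edge and $\kappa$ is $1$, $\alpha^{-1}$ or $(1+\alpha)^{-1}$ respectively. These three coefficients are distinct and nonzero, and each such edge has a free endpoint. So two of these linear parts could agree only for distinct parallel edges with the same free endpoints. Such edges would form a straight path of length $2$ with frozen ends, which is impossible.

Within one triangle, the difference between $i_4$ and one of $i_1,i_2,i_3$ is the difference of the other two, so it is nonconstant. Finally, $i_4$ has a nonzero coefficient at every free vertex of its triangle. There are at least two such vertices, and two down triangles share at most one vertex. So $i_4$ has a different linear part from every index of any other down triangle.

### Step 4: the local lemma

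Choose the values $\xi_v$ independently. At the apex of a hole triangle $\Delta$, choose uniformly among the values for which $c(\Delta)\notin F'$. At every other free vertex, choose uniformly from $V$. Each value then has probability at most $K/q$, where $K=2/\gamma$.

Conditions (A) and (B) hold if none of the following bad events occurs.

1. For an ordinary down triangle $\Delta$, some index $i$ of $c(\Delta)$ has $t_i\notin T'$, or $c(\Delta)$ lies in a trade containing an edge of $E$.
2. A given new cell that does not come from a hole triangle lies in $F'$.
3. Two given indices in (A) coincide.
4. Two given new cells from different triangles are adjacent in $E$.

By (F1), (T1), (T3) and the bound on $|F'|$, each event of type 1 or 2 has probability $O(\varepsilon)$. Each variable occurs in $O(1)$ of these events.

By (F3), each event of type 3 has probability at most $K/q$. Each variable occurs in $O(h)=O(\varepsilon q)$ of these events.

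For type 4, fix a new cell $c$ coming from a triangle $\Delta$. We sum the probability of adjacency over all new cells $c'$ coming from triangles $\Delta'\ne\Delta$.

* Suppose $\Delta'$ meets $\Delta$. There are $O(1)$ such terms. By (F2), some free vertex lies in exactly one of the two triangles. Given all other variables, one cell is fixed and the other is an injective function of the value at this vertex. So each term is at most $K\varepsilon$.
* Suppose $\Delta'$ is disjoint from $\Delta$ and is not a hole triangle. Given $c$, the probability of adjacency is at most $K^3\varepsilon q/q^2$ by (F1). There are $O(h)$ such terms.
* Suppose $\Delta'$ is a hole triangle disjoint from $\Delta$, with hole $\ell$. Given $c$, the probability of adjacency is at most $K|N_E(c)\cap\ell|/q$. The holes are distinct lines and each cell lies on three lines, so these terms sum to at most $3K\varepsilon$.

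Thus the bad events involving any one variable have total probability $O(\varepsilon)$. Each event involves at most six variables. For small $\varepsilon$ the local lemma applies, and Theorem 3 follows. ∎

## 6. The structured case

Before applying Theorem 3, we must match the vertices outside $A_0$ and $B_0$ without blocking almost all cells of any symbol that is still needed. We use a version of the barrier argument of Batson, Spielman and Srivastava [2].

**Lemma 7.** *For each $0<\theta<1$ there is $c>0$ with the following property. Let $|V|=q$. In each of at most $cq$ steps, we are offered a finite nonempty family of vectors in $[0,\theta]^V$ whose average is at most $2/q$ in every coordinate. The family may depend on earlier choices. Then we can choose one vector at each step so that the sum of the chosen vectors is at most $\theta+0.03$ in every coordinate.*

*Proof.* Put $\theta'=\theta+0.01$, $u=\theta+0.02$ and $\kappa=\theta/\theta'$. Choose $p\ge1$ with $(2/\kappa)(\theta')^{p-1}u^{-p}\le1/2$. Choose $C$ with $(1-x)^{-p}\le1+Cx$ for $0\le x\le\kappa$, and put $\Delta=4C/q$.

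After $j$ steps, let $L$ be the sum of the chosen vectors, and set $y_s=u+j\Delta-L_s$. We maintain
$$y_s>0\ \text{ for all }s,\qquad\sum_sy_s^{-p}\le qu^{-p}.$$

Call an offered vector $f$ *safe* if $f_s\le\kappa y_s$ for all $s$. This can fail only at coordinates with $y_s<\theta'$. By Markov's inequality, the proportion of unsafe vectors is at most
$$\sum_{s:\,y_s<\theta'}\frac2{q\kappa y_s}\le\frac{2(\theta')^{p-1}}{q\kappa}\sum_sy_s^{-p}\le\frac12.$$
So a uniformly random safe vector satisfies $\mathbb Ef_s\le4/q$. Writing $z_s=y_s+\Delta$, we get
$$\mathbb E(z_s-f_s)^{-p}\le z_s^{-p}+\Delta z_s^{-p-1}\le y_s^{-p},$$
where the last step uses convexity. Hence some safe vector preserves the invariant.

At the end, $L_s<u+4Cc$ for all $s$. Take $c=1/(400C)$. ∎

**Proposition 8.** *There is $\rho>0$ such that, for large $n$, every $\rho$-structured pair of proper colourings either is exceptional or has a rainbow stacking.*

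*Proof.* Let $\rho$ be a sufficiently small constant, and let $G=G(\chi,\psi)$. Call the vertices in $A_0$ and $B_0$, and the cells in $A_0\times B_0$, *core*. There are at most $4\rho q$ non-core vertices in total.

**Labels.** Give $a\in A$ the *label* $x\in V$ if $\chi(aa')=x+a'$ for more than $0.9q$ vertices $a'\in A_0$. A vertex has at most one label, since $|A_0|\le q$. Two vertices cannot have the same label, since they would be joined to a common vertex in the same colour. Each core vertex is labelled by itself.

Label the vertices of $B$ in the same way, and identify labelled vertices with their labels. A cell $(a,b)$ is *labelled* if both $a$ and $b$ are, and it then has symbol $a+b$.

**Loads.** For a cell $m$ and $s\in V$, let $qf_s(m)$ be the number of core cells with symbol $s$ that are adjacent to $m$. Since $G$ is a conflict graph,
$$\sum_sf_s(m)\le1,\qquad\sum_{m\in\ell}f_s(m)\le1\quad\text{for every row or column }\ell.\tag{7}$$

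Suppose $m=(a,b)$ is labelled. For more than $0.8q$ core cells $(a',b')$ with symbol $a+b$, we have $\chi(aa')=a+a'=b+b'=\psi(bb')$. So $f_s(m)\le0.2$ for every $s\ne a+b$.

Suppose instead that $a$ is unlabelled and $b$ is core. All but at most $\rho q$ of the core neighbours $(a',b')$ of $m$ satisfy $\psi(bb')=b+b'$. Those among them with symbol $s$ satisfy $\chi(aa')=(b+s)+a'$. So $f_s(m)\le0.9+\rho\le0.91$ for every $s$. The same holds with $A$ and $B$ exchanged.

Define the *load* of $m$ to be the vector $f(m)$, with the coordinate of its own symbol set to $0$ if $m$ is labelled.

**The greedy rule.** We will build an independent matching $M_0$, of size at most $5\rho q$, that covers all non-core vertices. To cover a non-core vertex *greedily*, we match it to an uncovered core vertex, using a cell that is not adjacent to any cell already chosen. Even with $O(\rho q)$ further cells excluded, there are at least $q/2$ candidates. By (7), their average load is at most $2/q$ in each coordinate.

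We make all greedy choices in one application of Lemma 7. We use $\theta=0.2$ if all vertices are labelled, and $\theta=0.91$ otherwise.

**Stage 1.** We first choose some cells and a set $W\subseteq V$, with $|W|\le5\rho q$, so that the following holds.

> $(*)$ All uncovered vertices are labelled, and there are $q-|W|$ of them on each side. Their labels, taken over both sides, sum to $\sum W$. Every labelled cell chosen so far has its symbol in $W$.

For $1\le w\le q/4$ and $g\in V$, there is a $w$-element subset of $V$ with sum $g$, unless $(w,g)=(2,0)$. This is clear for $w\le2$. For $w\ge3$, choose $w-2$ elements whose sum is not $g$, and add a disjoint pair with the required nonzero sum.

*Case 1: some vertex is unlabelled.* Cover the unlabelled vertices greedily. By excluding at most one candidate at the last step, ensure that the sum $g$ of the uncovered labels is nonzero. On at least one side a core vertex has been covered, and the uncovered vertices on that side have distinct labels different from its label. So each side has $q-w$ uncovered vertices, where $1\le w\le5\rho q$. Take $W$ of size $w$ and sum $g$.

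In the remaining cases all vertices are labelled, so $A,B\subseteq V$. Put $w=q-n$ and $g=\sum A+\sum B$.

*Case 2: $(w,g)\ne(2,0)$.* Choose no cells, and take $W$ of size $w$ and sum $g$. If $w=0$, then $A=B=V$ and $g=0$, so $W=\emptyset$ works.

*Case 3: $(w,g)=(2,0)$, and two distinct cells with the same symbol $s$ are non-adjacent.* These cells share no row or column. Choose both, and let $W$ be a two-dimensional affine subspace containing $s$. Each side has $q-4$ uncovered vertices, and the uncovered labels sum to $0=\sum W$.

*Case 4: $(w,g)=(2,0)$, and any two distinct cells with the same symbol are adjacent.* Then $\chi(aa')=\psi(bb')$ whenever $a+a'=b+b'\ne0$. Every nonzero element of $V$ is a sum of two elements of $A$, and also of two elements of $B$. So there is a single function $\varphi$ with $\chi(xy)=\varphi(x+y)$ and $\psi(xy)=\varphi(x+y)$.

For distinct nonzero $d,d'$, some $a$ satisfies $a,a+d,a+d'\in A$. So $\varphi$ is injective by properness. Since $g=0$, the two-element sets $V\setminus A$ and $V\setminus B$ have the same sum $e\ne0$. After translating each side, $A=B=V\setminus\{0,e\}$. The pair is therefore exceptional.

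We may now assume that $(*)$ holds.

**Stage 2.** Cover the remaining non-core vertices greedily, using distinct symbols outside $W$. This completes $M_0$. Let $X\subseteq A_0$ and $Y\subseteq B_0$ be the sets of uncovered vertices. Let $Z$ be the set of symbols that are neither in $W$ nor used in Stage 2. By $(*)$ and $\sum V=0$,
$$|X|=|Y|=|Z|\ge(1-6\rho)q,\qquad\sum X+\sum Y+\sum Z=0.$$

**Stage 3.** Let $F$ be the set of core cells with a neighbour in $M_0$. Then $|F|\le5\rho q^2$, and $F$ has at most $5\rho q$ cells in each row and column.

No labelled cell of $M_0$ has its symbol in $Z$. So, for $s\in Z$, the number of cells of $F$ with symbol $s$ is at most $q$ times the total load of $M_0$ at $s$. By Lemma 7, this load is at most $0.94$ in Case 1. In Cases 2 and 3 it is at most $0.23+2\cdot0.2$.

Let $E$ consist of the edges of $G$ that join core cells with different symbols. If such an edge joins $(a,b)$ to $(a',b')$, then $\chi(aa')\ne a+a'$ or $\psi(bb')\ne b+b'$. So $E$ has maximum degree at most $2\rho q$.

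Since $\rho$ is small, Theorem 3 applies with $\gamma=1/20$. It gives a perfect matching $M_1$ of $X\times Y$. The cells of $M_1$ have distinct symbols and span no edge of $E$, so $M_1$ is independent in $G$. It is also disjoint from $F$. Hence $M_0\cup M_1$ is a rainbow stacking. ∎

*Proof of Theorem 1.* We saw in the introduction that exceptional pairs have no stacking. For the converse, take $\rho$ from Proposition 8, and put $\delta=\min(\rho/13,1/100)$ and $\varepsilon=\delta^3/2$. If every line of $G(\chi,\psi)$ has $\operatorname{tri}(\ell)\le(1-\varepsilon)n^3$, then Theorem 2 gives a stacking. Otherwise the pair is $\rho$-structured by Proposition 6, and Proposition 8 applies. ∎

## 7. Concluding remarks

The obstruction costs exactly one edge. Recolour any edge of $\chi$ with a new colour. The resulting pair is proper and not exceptional, so Theorem 1 applies to it. Thus, for large $n$, any two proper colourings can be superimposed so that their colours differ everywhere except possibly on one prescribed edge of $\chi$.

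I have not estimated $n_0$, and the question of [1] remains open for odd $n$ with $7\le n<n_0$. It would also be interesting to find the corresponding classification for three or more proper colourings.
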